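\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\vphi{\varphi}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\odd{\mathrm{odd}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remarks}

\title{Fractional diffusion limit with space-dependent equilibria: The critical H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a fractional diffusion equation from a linear Boltzmann equation whose heavy-tail equilibrium depends on the position. Mellet obtained this limit formally; the existing proofs require an equilibrium independent of $x$ and a collision frequency of class $C^1$ in $x$. If $\gamma\in(0,2)$ is the order of the limit equation, we prove strong convergence, for all integrable data, when the cross-section is H\"older continuous in $x$ with an exponent larger than $\max(0,\frac{\gamma-1}{2})$. For $\gamma>1$ this is optimal in every dimension: at the exponent $\frac{\gamma-1}{2}$, a drift can appear along a subsequence and the solutions need not converge. When the equilibrium is independent of $x$, or H\"older continuous with an exponent larger than $\gamma/2$, the cross-section may be merely measurable.
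\end{abstract}

\paragraph{Mathematics Subject Classification:} 76P05, 35B40, 35R11

\paragraph{Keywords:} Linear Boltzmann equation, anomalous diffusion, rough coefficients, relative entropy, Schauder estimates.

\section{Introduction}
This paper concerns the limit $\eps\to0$ in the kinetic equation
\begin{equation}\label{eq:kin}
\left\{\begin{array}{ll}
\eps^\gamma\pa_tf^\eps+\eps v\cdot\na_xf^\eps=L(f^\eps)\quad & x,v\in\RR^N,\ t>0,\\[3pt]
f^\eps(x,v,0)=f_0(x,v) & x,v\in\RR^N,
\end{array}\right.
\end{equation}
with collision operator and collision frequency
$$L(f)=\int_{\RR^N}\sigma(x,v,v')f(v')\,dv'-\nu(x,v)f(v),\qquad \nu(x,v)=\int_{\RR^N}\sigma(x,v',v)\,dv'.$$
At each point $x$, collisions drive $f^\eps$ towards a multiple of the probability density $F(x,\cdot)$ that solves $L(F)=0$. We are interested in media for which
$$F(x,v)\sim\frac{\kappa_0(x)}{|v|^{N+\alpha}},\qquad \nu(x,v)\sim\nu_0(x)|v|^\beta\qquad\mbox{as }|v|\to\infty,$$
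where
\begin{equation}\label{eq:exp}
\alpha>0,\qquad\beta<\min(\alpha,2-\alpha),\qquad\gamma=\frac{\alpha-\beta}{1-\beta}\in(0,2).
\end{equation}
One then expects $f^\eps\to\rho(x,t)F(x,v)$, with $\rho$ governed by a nonlocal equation of order $\gamma$.

For rapidly decaying equilibria, the dependence of $F$ on $x$ was treated by P.~Degond, T.~Goudon and F.~Poupaud \cite{DGP}, and the limit is a drift-diffusion equation. Fractional limits were found by A.~Mellet, S.~Mischler and C.~Mouhot \cite{MMM} and by M.~Jara, T.~Komorowski and S.~Olla \cite{JKO}, for cross-sections independent of $x$. In such media strong convergence and rates are now available: see N.~Ben Abdallah, A.~Mellet and M.~Puel \cite{BMP}, E.~Bouin and C.~Mouhot \cite{BM}, and J.~A.~Ca\~nizo, S.~Mischler and N.~Tassi \cite{CMT}.

Space-dependent cross-sections were introduced in this problem by A.~Mellet \cite{M}, for $\beta=0$. D.~Dechicha \cite{D} extended his moments method to the range (\ref{eq:exp}) and to equilibria without symmetry. Both theorems give weak convergence, and both assume that $F$ is independent of $x$ and that $\nu$ is $C^1$ in $x$. The limit equation for $F=F(x,v)$ is derived formally in \cite[Section 2.3]{M}, where its justification is left open because the estimate in $L^2_{F^{-1}}$ is lost. Equilibria whose dependence on $x$ disappears with $\eps$ occur in the work of P.~Aceves-S\'anchez with C.~Schmeiser \cite{AS} and with A.~Mellet \cite{AM}. We know of no earlier proof for a general equilibrium $F(x,v)$.

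We give such a proof, and we determine the H\"older regularity that it requires. To state the outcome in the simplest case, let $\beta=0$, let $\sigma$ be comparable to $(1+|v|)^{-N-\alpha}$, and let $F$ be even in $v$. If $\alpha\le1$, any H\"older exponent for $\sigma$ in $x$ is sufficient. If $\alpha>1$, every exponent above $\frac{\alpha-1}2$ is sufficient, and $\frac{\alpha-1}2$ is not. If $F$ is independent of $x$, no regularity is needed.

The main idea is to replace the weight $F$ in the energy estimate by an approximate stationary solution of the full equation, transport included. The macroscopic equation then contains a drift equal to the limiting flux of this weight. Above the critical exponent, we construct a weight with vanishing flux through a Schauder estimate that is uniform in $\eps$. At the critical exponent, we exhibit a weight whose flux does not vanish.

Several ingredients come from earlier work. Our test function is a truncated form of the one in \cite{M}. The energy identity is a perturbed general relative entropy identity \cite{MMP}, and weights depending on $\eps$ were used in \cite{AS,AM}. Compactness comes from a velocity averaging argument in the spirit of \cite{GLPS}. The Schauder estimate adapts the frequency localized maximum principle of H.~Wang and Z.~Zhang \cite{WZ}. The counterexample uses the known fact that coefficients oscillating out of phase can produce a current \cite{Bu}. The number $\frac{\gamma-1}2$ also appears in the theory of stable processes with distributional drift \cite{ABM}.

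The two theorems are stated in Section \ref{sec:res}. Sections \ref{sec:p1} and \ref{sec:p2} prove convergence, and Section \ref{sec:p3} constructs the counterexample. Three standard lemmas are proved in the appendix.

\section{Main results}\label{sec:res}
\subsection{Assumptions and the limit equation}
Let $N\ge1$ and assume (\ref{eq:exp}); in particular $\beta<1$. Set $\omega(v)=(1+|v|)^\beta$, and let $M(v)$ be any positive even function such that
$$\int_{\RR^N}\omega M\,dv=1,\qquad |v|^{N+\alpha}M(v)\to c_0>0\quad\mbox{as }|v|\to\infty.$$

\noindent{\bf Assumption (A1)} {\it The cross-section is a Borel function, and}
$$0<\nu_1\le b(x,v,v'):=\frac{\sigma(x,v,v')}{\omega(v)\omega(v')M(v)}\le\nu_2 .$$

By Lemma \ref{lem:A} below, for each $x$ there is a unique $F(x,\cdot)\in L^1(\omega\,dv)$ with $L(F)=0$ and $\int F\,dv=1$, and $F/M$ lies between two positive constants.

\medskip
\noindent{\bf Assumption (A2)} {\it $F(x,-v)=F(x,v)$.}

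\medskip
\noindent{\bf Assumption (B)} {\it As $|v|\to\infty$, $|v|^{N+\alpha}F(x,v)\to\kappa_0(x)$ and $|v|^{-\beta}\nu(x,v)\to\nu_0(x)$, uniformly in $x$.}

\medskip
We shall need just one of the next two conditions. In both, $\theta<1$.

\medskip
\noindent{\bf Assumption (C1)} {\it $\sup_{v,v'}\|b(\cdot,v,v')\|_{C^\theta}<\infty$ for some $\theta>\max(0,\frac{\gamma-1}2)$.}

\medskip
\noindent{\bf Assumption (C2)} {\it $\sup_v\|F(\cdot,v)/M(v)\|_{C^\theta}<\infty$ for some $\theta>\frac\gamma2$.}

\medskip
The limit equation is
\begin{equation}\label{eq:lim}
\pa_t\rho+\mathcal L(\kappa_0\rho)=0,\qquad\rho(\cdot,0)=\rho_0:=\int_{\RR^N}f_0\,dv,
\end{equation}
where $\mathcal L$ is the operator associated with the form
$$\mathcal E(u,\vphi)=\frac12\iint\eta(x,y)\frac{(u(x)-u(y))(\vphi(x)-\vphi(y))}{|x-y|^{N+\gamma}}\,dx\,dy$$
on $H^{\gamma/2}(\RR^N)$, with the kernel of \cite{M,D}:
\begin{equation}\label{eq:eta}
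\eta(x,y)=\frac{\nu_0(x)\nu_0(y)}{1-\beta}\int_0^\infty z^\gamma\exp\Big(-z\int_0^1\nu_0((1-s)x+sy)\,ds\Big)dz .
\end{equation}
Since $\eta$ and $\kappa_0$ lie between positive constants, $\mathcal E$ is a regular Dirichlet form on $L^2(dx/\kappa_0)$. Its semigroup $P_t$ extends to a strongly continuous contraction semigroup on $L^1(dx/\kappa_0)$. By the solution of (\ref{eq:lim}) we mean $\rho(t)=\kappa_0^{-1}P_t(\kappa_0\rho_0)$.

This solution conserves mass. Indeed, by \cite{GHM}, a regular pure jump Dirichlet form on $\RR^N$ is conservative if its jump kernel satisfies $\sup_x\int\min(1,|x-y|^2)J(x,dy)<\infty$ and the measure of balls grows at most exponentially.

\subsection{Convergence for space-dependent equilibria}
Solutions of (\ref{eq:kin}) are understood in the sense of the $L^1$ semigroup of Lemma \ref{lem:sg}. We write $e^{tL}$ for the semigroup of $\pa_tf=L(f)$.

\begin{theorem}\label{thm:1}
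Assume (A1), (A2), (B), and either (C1) or (C2). Let $f_0\in L^1(\RR^{2N})$ and let $\rho$ solve (\ref{eq:lim}). Then, for all $t_1>0$,
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\ \sup_{0\le t\le t_1}\big\|f^\eps(t)-\rho(t)F-e^{tL/\eps^\gamma}(f_0-\rho_0F)\big\|_{L^1(\RR^{2N})}=0,
\end{equation}
and $f^\eps(t)\to\rho(t)F$ in $L^1(\RR^{2N})$, locally uniformly for $t>0$. If moreover $f_0\in L^2_{F^{-1}}:=L^2(F^{-1}dx\,dv)$, then $f^\eps$ is bounded in $L^\infty(0,t_1;L^2_{F^{-1}})$ for small $\eps$, and converges weakly-$*$ to $\rho F$ in that space.
\end{theorem}

\begin{remark}\rm
(i) The main theorem of \cite{M} is contained in the case $\beta=0$, $F=M$. There (C2) is automatic, so the differentiability and the evenness of $\nu$ can both be dropped. In particular, media with interfaces are allowed.

(ii) We use the evenness of $F$ and the pointwise bounds (A1), whereas \cite{D} assumes no symmetry and an integral condition on $\sigma$. We do not include the acceleration field that is also discussed formally in \cite{M}. We make no claim that the exponent in (C2) is optimal.
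\end{remark}

\subsection{The critical exponent}
The exponent in (C1) cannot be lowered, even if the collision frequency and the tail of $F$ are independent of $x$. Note that $\gamma>1$ exactly when $\alpha>1$.

\begin{theorem}\label{thm:2}
Let $N\ge1$, assume (\ref{eq:exp}) with $\gamma>1$, and let $\theta=\frac{\gamma-1}2$. There is a cross-section, independent of $\eps$, which satisfies (A1), (A2), (B) and
$$\sup_{v,v'}\|b(\cdot,v,v')\|_{C^\theta}<\infty,\qquad\nu=\omega,\qquad\kappa_0\mbox{ constant},$$
and has the following property. For some vector $U_0\neq0$ and two sequences $\eps_l,\eps_l'\to0$,
$$f^{\eps_l}(t)\to\rho(x-tU_0,t)F(x,v),\qquad f^{\eps_l'}(t)\to\rho(x,t)F(x,v)\qquad\mbox{in }L^1(\RR^{2N})$$
for all $f_0\in L^1$ and $t>0$, where $\rho$ solves (\ref{eq:lim}). Hence $f^\eps(t)$ has no limit, even in the sense of distributions, unless $\rho_0=0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}
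We first make the collision operator bounded by a change of variables, and then introduce the weights on which the proof rests. Steps 3 to 5 pass to the limit in the resolvent equation, and Step 6 returns to the evolution problem. The construction of the weights is postponed to Section \ref{sec:p2}. Constants implied by $\lesssim$ never depend on $\eps$.

\paragraph{Step 1: Change of variables.}
Write $f=Mh$ and take $v/\omega(v)$ as the new velocity, still denoted by $v$. This change of variable is an odd diffeomorphism with Jacobian $\omega^{-N}(1-\beta|v|/(1+|v|))$. It sends $\omega M\,dv$ to a probability measure $d\mu=G\,dv$, where $G$ is positive and even and
\begin{equation}\label{eq:G}
|v|^{N+\gamma}G(v)\to\frac{c_0}{1-\beta}\qquad\mbox{as }|v|\to\infty.
\end{equation}
Consequently, for $0<t\le1$ and $0\le p'<\gamma<p$,
\begin{equation}\label{eq:mom}
\int_{t|v|\le1}(t+t|v|)^p\,d\mu+\int_{t|v|>1}(t|v|)^{p'}d\mu\lesssim t^\gamma .
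\end{equation}
From now on $\av h=\int h\,d\mu$. The symbol $\iint$ with no measure indicated refers to $dx\,d\mu$, and $\|\cdot\|$ is the norm of $L^2(dx\,d\mu)$.

Let $\tau$ be the function $1/\omega$ expressed in the new variable. It is comparable to $(1+|v|)^{-\beta/(1-\beta)}$, and $-\beta/(1-\beta)<\gamma$. Therefore
\begin{equation}\label{eq:tau}
\av\tau<\infty,\qquad\eps^\gamma\tau\lesssim1\quad\mbox{on }\{\eps|v|\le1\}.
\end{equation}
The density of $f$ is $\av{\tau h}$, the space $L^1(\RR^{2N})$ becomes $\mathcal X=L^1(\tau\,dx\,d\mu)$, and (\ref{eq:kin}) becomes
$$\eps^\gamma\tau\pa_th+Th=Bh,\qquad T=\eps v\cdot\na_x,\qquad B=K-n,$$
where
$$Kh=\int b(x,v,v')h(v')\,d\mu(v'),\qquad n=\int b(x,v',v)\,d\mu(v')\in[\nu_1,\nu_2].$$
We have $\av{Bh}=0$. Let $K^\circ$ be the operator with kernel $b-\nu_1\ge0$, and set
$$A=n-K^\circ=\nu_1\av{\cdot}-B.$$
The next two lemmas use only (A1) and are proved in the appendix.

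\begin{lemma}\label{lem:A}
For each $x$, $A$ is invertible on $L^1(\mu)$, and $A^{-1}-1/n$ has a nonnegative, uniformly bounded kernel. Under (C1), this kernel is $C^\theta$ in $x$, uniformly in $(v,v')$. The function $e=\nu_1A^{-1}1$ lies between two positive constants, $Be=0$, $\av e=1$, and
\begin{equation}\label{eq:A}
\nu_1\av{A^{-1}h}=\av h,\qquad h=\av he-A^{-1}Bh,\qquad BA^{-1}h=\av h-h .
\end{equation}
\end{lemma}

Thus $F/M=e/\av{\tau e}$. We put $\kappa=\kappa_0/c_0$ and $m=F/(\kappa M)$. Then
\begin{equation}\label{eq:m}
Bm=0,\qquad\av{\tau m}=\frac1\kappa,\qquad\lim_{|v|\to\infty}\sup_x\big(|m-1|+|n-\nu_0|\big)=0.
\end{equation}

\begin{lemma}\label{lem:sg}
For $\eps\ge0$, the operator $\mathcal G_\eps=\tau^{-1}(B-T)$, with domain $\{h\in\mathcal X:\ h,Th\in L^1(dx\,d\mu)\}$, generates a positive, mass preserving, strongly continuous contraction semigroup on $\mathcal X$. For $\lambda>0$ and $0\le h_0\in\mathcal X$, the function $(\lambda-\mathcal G_\eps)^{-1}h_0$ is the increasing limit of the iterates
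$$h^{(0)}=0,\qquad(\lambda\tau+n+T)h^{(j+1)}=Kh^{(j)}+\tau h_0.$$
If $g_0\in\mathcal X$ and $\av{\tau g_0}=0$, then
\begin{equation}\label{eq:layer}
\lim_{t\to\infty}\|e^{t\mathcal G_0}g_0\|_{\mathcal X}=0,\qquad\lim_{\eps\to0}\sup_{t\ge0}\|e^{t\mathcal G_\eps}g_0-e^{t\mathcal G_0}g_0\|_{\mathcal X}=0.
\end{equation}
\end{lemma}

\paragraph{Step 2: Approximate equilibria.}
Let $\Delta_k$, $k\in\{1,2,4,\dots\}$, be a Littlewood--Paley decomposition in $x$. The symbol of $\Delta_1$ is supported in $|\xi|\le2$, and that of $\Delta_k$, $k\ge2$, in $k/2\le|\xi|\le2k$. For $0<|s|<1$ we set
$$|u|_s=\sup_kk^s\|\Delta_ku\|_\infty.$$
For $s>0$ this norm is equivalent to that of $C^s$.

\begin{definition}\label{def:ae}
Let $m_\eps(x,v)$ be bounded functions, defined along a sequence $\eps\to0$, and set
$$E_\eps=Tm_\eps-Bm_\eps,\qquad J_{\eps,\delta}(x)=\eps^{1-\gamma}\int_{\eps|v|\le\delta}v\,m_\eps\,d\mu .$$
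We call $m_\eps$ an approximate equilibrium with drift $U\in\RR^N$ if
\begin{itemize}
\item[(a)] $\|m_\eps-m\|_\infty+\|E_\eps\|_\infty\to0$;
\item[(b)] $\sup_x\big(\av{E_\eps^2}+|\av{E_\eps}|\big)=o(\eps^\gamma)$;
\item[(c)] $\lim_{\delta\to0}\limsup_{\eps\to0}|J_{\eps,\delta}-U|_{-s}=0$ for some $s\in(0,\gamma/2)$.
\end{itemize}
\end{definition}

Theorem \ref{thm:1} follows from two propositions, in which (A1), (A2) and (B) are assumed.

\begin{proposition}\label{prop:conv}
Suppose that there is an approximate equilibrium with drift $U$ along a sequence $\eps\to0$. If $U\ne0$, suppose also that $\kappa_0$ and $\nu_0$ are constant. Then the conclusions of Theorem \ref{thm:1} hold along this sequence, with (\ref{eq:lim}) replaced by
\begin{equation}\label{eq:limU}
\pa_t\rho+\kappa U\cdot\na\rho+\mathcal L(\kappa_0\rho)=0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:ae}
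Under (C1) or (C2), there is an approximate equilibrium with drift $0$, defined for all small $\eps$.
\end{proposition}

The rest of this section proves Proposition \ref{prop:conv}.

\paragraph{Step 3: A priori estimates and compactness.}
Let $h,Th\in L^2(dx\,d\mu)$, and write
$$h=m_\eps q,\qquad u=\av q,\qquad g=q-u.$$
Primes denote evaluation at $v'$. Integration by parts gives $\iint qTh=\frac12\iint q^2Tm_\eps$. Moreover,
\begin{align*}
-\av{qBh}&=\int\!\!\int b\,m_\eps'\,q'(q'-q)\,d\mu\,d\mu'\\
&=\frac12\int\!\!\int b\,m_\eps'(q-q')^2d\mu\,d\mu'-\frac12\av{q^2Bm_\eps}.
\end{align*}
Hence, for some $c>0$,
\begin{equation}\label{eq:ent}
\iint(Th-Bh)q\ge2c\|g\|^2+\frac12\iint E_\eps q^2 .
\end{equation}
Expand $q^2=u^2+2ug+g^2$. By (a) and (b), the last integral is at most $o(1)(\eps^\gamma\|u\|^2+\|g\|^2)$ in absolute value. Integrating $u^2\le2q^2+2g^2$ over $|v|\le1$ gives $\|u\|^2\lesssim\iint\tau m_\eps q^2+\|g\|^2$. So for small $\eps$,
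\begin{equation}\label{eq:coer}
\iint(Th-Bh)q\ge c\|g\|^2-\frac{\eps^\gamma}2\iint\tau m_\eps q^2 .
\end{equation}

Fix $h_0\ge0$, bounded and compactly supported, and $\lambda\ge1$. Let $h=(\lambda-\eps^{-\gamma}\mathcal G_\eps)^{-1}h_0$, that is,
\begin{equation}\label{eq:res}
\lambda\eps^\gamma\tau h+Th-Bh=\eps^\gamma\tau h_0 .
\end{equation}
The corresponding iterates of Lemma \ref{lem:sg} are nonnegative, satisfy (\ref{eq:res}) with $\le$ in place of $=$, and have $h^{(j)},\tau h^{(j)},Th^{(j)}\in L^2$. By (\ref{eq:coer}), each of them satisfies
\begin{equation}\label{eq:energy}
\Big(\lambda-\frac12\Big)\iint\tau m_\eps q^2+c\,\eps^{-\gamma}\|g\|^2\le\iint\tau h_0q .
\end{equation}
They are thus bounded in $L^2$, and so $h\in L^2$. The formula $h=(\lambda\eps^\gamma\tau+n+T)^{-1}(Kh+\eps^\gamma\tau h_0)$ then gives $\tau h,Th\in L^2$, and (\ref{eq:energy}) holds for $h$ itself.

Until Step 6 we take $\lambda=1$ and write $u_\eps$ for $u$. We have shown that
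\begin{equation}\label{eq:bounds}
\iint\tau h^2+\|u_\eps\|^2+\eps^{-\gamma}\|g\|^2\lesssim1 .
\end{equation}
Equation (\ref{eq:res}) can be rewritten as
$$m_\eps Tq=K(m_\eps g)-gKm_\eps-E_\eps q+\eps^\gamma\tau(h_0-h).$$
With (\ref{eq:tau}), (\ref{eq:bounds}), (a) and (b), this gives $\iint_{\eps|v|\le1}|Tq|^2\lesssim\eps^\gamma$. After a Fourier transform in $x$,
$$\min(1,|\eps v\cdot\xi|^2)\,|\hat u_\eps|^2\le2|\widehat{Tq}|^2+2|\hat g|^2 .$$
For $|\xi|\ge1$, integrate this over $R/2\le|v|\le R$, where $R=\max(R_0,1/(\eps|\xi|))$ and $R_0$ is a large constant. By (\ref{eq:G}) we obtain
$$\int\min(|\xi|,1/\eps)^\gamma|\hat u_\eps|^2d\xi\lesssim1.$$
Cutting at frequency $1/\eps$, we can therefore write
\begin{equation}\label{eq:split}
u_\eps=u_\eps^\flat+u_\eps^\sharp,\qquad\|u_\eps^\flat\|_{H^{\gamma/2}}\lesssim1,\qquad\|u_\eps^\sharp\|_{L^2}\lesssim\eps^{\gamma/2}.
\end{equation}
Along a subsequence, $u_\eps$ converges weakly in $L^2$ and strongly in $L^2_{loc}$ to some $u\in H^{\gamma/2}$. Then $h\to mu$ in $L^2$ on bounded sets of $(x,v)$. Large velocities are controlled by (\ref{eq:bounds}), the Cauchy--Schwarz inequality and $\av\tau<\infty$. Hence
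\begin{equation}\label{eq:loc}
\iint_{|x|\le R}\tau|h-mu|\to0\qquad\mbox{for every }R.
\end{equation}

\paragraph{Step 4: The auxiliary problem and the weak formulation.}
Let $\vphi\in C_c^\infty(\RR^N)$. Following \cite{M}, we solve $\nu_0\chi_0-w\cdot\na_x\chi_0=\nu_0\vphi$ by
$$\chi_0(x,w)=\int_0^\infty\nu_0(x+zw)\,e^{-\int_0^z\nu_0(x+sw)ds}\vphi(x+zw)\,dz .$$
This requires no regularity of $\nu_0$, and $\|\chi_0(\cdot,w)\|_{L^2}\le\frac{\nu_2}{\nu_1}\|\vphi\|_{L^2}$. We use $\chi_0$ for fast particles only. Given $\delta\in(0,1)$, set
$$\chi(x,v)=\vphi(x)\quad\mbox{if }\eps|v|\le\delta,\qquad\chi(x,v)=\chi_0(x,\eps v)\quad\mbox{if }\eps|v|>\delta .$$
Multiply (\ref{eq:res}) by $\chi$ and use $\av{\vphi Bh}=0$. This gives
\begin{equation}\label{eq:weak}
\iint\tau(h-h_0)\chi=I_1+I_2,
\end{equation}
where
$$I_1=\eps^{-\gamma}\iint_{\eps|v|\le\delta}hT\vphi,\qquad I_2=\eps^{-\gamma}\iint_{\eps|v|>\delta}\big(Kh+(\nu_0-n)h\big)(\chi-\vphi).$$

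\paragraph{Step 5: Passage to the limit in (\ref{eq:weak}).}
We let $\eps\to0$ first and $\delta\to0$ afterwards. Put $\rho=u/\kappa$ and $\rho_0=\av{\tau h_0}$. Since $\iint\tau(\chi-\vphi)^2\lesssim\int_{\eps|v|>\delta}\tau\,d\mu\to0$, it follows from (\ref{eq:bounds}) and (\ref{eq:loc}) that the left hand side tends to $\int(\rho-\rho_0)\vphi\,dx$.

In $I_1$ we insert $h=m_\eps u_\eps+m_\eps g$. By (\ref{eq:mom}), $\int_{\eps|v|\le\delta}|\eps v|^2d\mu\lesssim\eps^\gamma\delta^{2-\gamma}$, so
$$I_1=\int u_\eps J_{\eps,\delta}\cdot\na\vphi\,dx+O(\delta^{1-\gamma/2}).$$
For $\gamma/2<p<\min(1,\gamma)$ we have $\|J_{\eps,\delta}\|_\infty\lesssim\eps^{p-\gamma}\av{|v|^p}=o(\eps^{-\gamma/2})$. The contribution of $u_\eps^\sharp$ thus tends to zero. Since $s<\gamma/2$ and $\vphi$ is smooth with compact support,
$$\|(J_{\eps,\delta}-U)\cdot\na\vphi\|_{H^{-\gamma/2}}\lesssim|J_{\eps,\delta}-U|_{-s}.$$
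By (\ref{eq:split}) and (c), we conclude that
$$\lim_{\delta\to0}\limsup_{\eps\to0}\Big|I_1-\int u\,U\cdot\na\vphi\,dx\Big|=0.$$

For $I_2$, the identity $Km=nm$ gives
$$Kh+(\nu_0-n)h-\nu_0u_\eps=K(m_\eps g)+u_\eps K(m_\eps-m)+(nm-\nu_0)u_\eps+(\nu_0-n)h.$$
On $\{\eps|v|>\delta\}$, the measure $\eps^{-\gamma}\mu$ has mass $O(\delta^{-\gamma})$, and $h$ is bounded in $L^2(\eps^{-\gamma}dx\,d\mu)$ for fixed $\delta$. Also $|K(m_\eps g)|\lesssim\av{g^2}^{1/2}$. By (\ref{eq:bounds}), (a) and (\ref{eq:m}), all four terms on the right tend to zero in that space. By (\ref{eq:G}), the density of $\eps^{-\gamma}\mu$ in the variable $w=\eps v$ converges in $L^1(|w|>\delta)$. Hence
$$I_2\to\frac{c_0}{1-\beta}\int\!\!\int_{|w|>\delta}\nu_0(x)u(x)\big(\chi_0(x,w)-\vphi(x)\big)\frac{dw\,dx}{|w|^{N+\gamma}}.$$
The weight in the definition of $\chi_0$ has integral one in $z$. The substitution $y=x+zw$ therefore turns this limit into the absolutely convergent integral
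$$c_0\iint\eta_\delta(x,y)\,u(x)\frac{\vphi(y)-\vphi(x)}{|x-y|^{N+\gamma}}\,dx\,dy,$$
where $\eta_\delta$ is given by (\ref{eq:eta}) with $z$ restricted to $(0,|x-y|/\delta)$. The kernel $\eta_\delta$ is symmetric and increases to $\eta$ as $\delta\to0$. We symmetrize in $(x,y)$. Since $u\in H^{\gamma/2}$, dominated convergence gives the limit $-c_0\mathcal E(u,\vphi)$.

We have proved that
$$\int(\rho-\rho_0)\vphi\,dx-\int\kappa\rho\,U\cdot\na\vphi\,dx+\mathcal E(\kappa_0\rho,\vphi)=0\qquad\mbox{for all }\vphi\in C_c^\infty.$$
This equation has only one solution with $\kappa_0\rho\in H^{\gamma/2}$: use coercivity if $U=0$, and the Fourier transform otherwise. Thus $\rho=(1-\mathcal G)^{-1}\rho_0$, where $\mathcal G$ is the generator of (\ref{eq:limU}) in $L^1(\RR^N)$, and the whole sequence converges. The nonnegative functions $h$ and $mu$ both have mass $\int\rho_0$, so (\ref{eq:loc}) improves to convergence in $\mathcal X$. Set $\pi\rho=\kappa\rho m$, which corresponds to $\rho F$. By linearity and density,
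\begin{equation}\label{eq:rescv}
(1-\eps^{-\gamma}\mathcal G_\eps)^{-1}h_0\to\pi(1-\mathcal G)^{-1}\av{\tau h_0}\qquad\mbox{in $\mathcal X$, for all }h_0\in\mathcal X .
\end{equation}

\paragraph{Step 6: The evolution problem.}
We use the Trotter--Kato theorem in the following form \cite[Chapter 1, Theorem 6.1]{EK}. Let $\mathcal A_\eps$ and $\mathcal A$ generate strongly continuous contraction semigroups on Banach spaces $\mathcal X$ and $\mathcal Y$, and let $\pi:\mathcal Y\to\mathcal X$ be bounded and linear. Suppose that for each $y$ in a core of $\mathcal A$ there are $h_\eps\to\pi y$ with $\mathcal A_\eps h_\eps\to\pi\mathcal Ay$. Then $e^{t\mathcal A_\eps}\pi y\to\pi e^{t\mathcal A}y$ for all $y\in\mathcal Y$, uniformly on bounded time intervals.

By (\ref{eq:rescv}), this applies to $\mathcal A_\eps=\eps^{-\gamma}\mathcal G_\eps$ and $\mathcal A=\mathcal G$, with $h_\eps=(1-\mathcal A_\eps)^{-1}\pi(1-\mathcal G)y$. It proves (\ref{eq:conv}) for the datum $\rho_0F$. The remainder $f_0-\rho_0F$ is covered by (\ref{eq:layer}), which also shows that the initial layer disappears for $t>0$.

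Finally, let $\|h\|_\eps^2=\iint\tau h^2/m_\eps$. This norm is uniformly equivalent to $\|f\|_{L^2_{F^{-1}}}$. Inequality (\ref{eq:energy}) gives
$$\|(\lambda-\mathcal A_\eps)^{-1}h_0\|_\eps\le(\lambda-\tfrac12)^{-1}\|h_0\|_\eps\qquad(\lambda\ge1),$$
and this extends to all $h_0\in\mathcal X$ by positivity and monotone convergence. Euler's formula for the semigroup and Fatou's lemma give $\|e^{t\mathcal A_\eps}h_0\|_\eps\le e^{t/2}\|h_0\|_\eps$. The last assertion of Theorem \ref{thm:1} follows, and Proposition \ref{prop:conv} is proved. \qed

\section{Proof of Proposition \ref{prop:ae}}\label{sec:p2}
Since $\kappa$ is the limit of $F/M$ as $|v|\to\infty$, the function $m$ is $C^\theta$ in $x$, uniformly in $v$, under either assumption.

\subsection{The case (C2)}
Let $m_\eps(\cdot,v)$ be the mollification of $m(\cdot,v)$ at scale $\eps(1+|v|)$. Then
$$|m_\eps-m|+|Tm_\eps|\lesssim d_\eps(v):=\min\Big(\eps^\theta(1+|v|)^\theta,\ \sup_x|m(x,v)-1|\Big).$$
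By (\ref{eq:m}), $\sup_vd_\eps\to0$. By (\ref{eq:mom}) and $2\theta>\gamma$, for $\eps\le\delta$,
$$\eps^{-\gamma}\av{d_\eps^2}\lesssim\delta^{2\theta-\gamma}+\delta^{-\gamma}\sup_{x,\ \eps|v|>\delta}|m-1|^2,$$
so $\av{d_\eps^2}=o(\eps^\gamma)$. Now $E_\eps=Tm_\eps-B(m_\eps-m)$ satisfies $|E_\eps|\lesssim d_\eps+\av{d_\eps}$. Since $m_\eps$ is even in $v$, we have $\av{E_\eps}=\av{Tm_\eps}=0$ and $J_{\eps,\delta}=0$. This proves (a), (b) and (c).

\subsection{The case (C1)}
Here $m_\eps$ will solve a resolvent equation exactly. Fix $s$ such that
\begin{equation}\label{eq:s}
\max\Big(0,\frac{\gamma-1}2\Big)<s<\min\Big(\theta,\frac\gamma2,\frac12\Big).
\end{equation}
For functions of $(x,v)$, let $|h|_s=\sup_v|h(\cdot,v)|_s$, and let $X$ be the Banach space of Borel functions with $|h|_s<\infty$. The operators $B$, $A$ and $A^{-1}$ are bounded on $X$. Fix $\ell_1\ge1$ larger than the norm of $B$ on $X$. We denote by $h^{\odd}$ the odd part of $h$ in $v$. The central estimate is the following.

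\begin{proposition}\label{prop:sch}
There are $\lambda\ge1$ and $\eps_0>0$ such that, if $\eps\le\eps_0$, $\lambda\eps^\gamma\le\ell\le\ell_1$, and $h,z,S\in X$ satisfy
\begin{equation}\label{eq:sch}
(\ell+T)h=B(h-z)+\ell S,
\end{equation}
then, uniformly in $\eps$, $\ell$ and $v$,
\begin{gather}
|h|_s\lesssim\mathcal N:=|S|_s+|z|_s+\eps^{-\gamma/2}|z^{\odd}|_s,\label{eq:sch1}\\
|(h-z)^{\odd}(\cdot,v)|_{-s}\lesssim\big(\ell+\eps^{2s}(1+|v|)^{2s}\big)\mathcal N.\label{eq:sch2}
\end{gather}
\end{proposition}

Let us first deduce Proposition \ref{prop:ae}. Consider $\ell+T-B$ as an operator from $\{h\in X:Th\in X\}$ to $X$. It is invertible for $\ell=\ell_1$, because $(\ell+T)^{-1}$ has norm at most $1/\ell$ on $X$. By (\ref{eq:sch1}) with $z=0$ and the method of continuity, it is invertible for $\ell=\lambda\eps^\gamma$. With this value of $\ell$, define $m_\eps$ by
$$(\ell+T-B)m_\eps=\ell m .$$
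Since $2s<\gamma<1+2s$, (\ref{eq:sch2}) and (\ref{eq:mom}) give, for $\eps\le\delta$,
$$|J_{\eps,\delta}|_{-s}\lesssim\eps^{-\gamma}\int_{\eps|v|\le\delta}(\eps+\eps|v|)^{1+2s}d\mu\lesssim\delta^{1+2s-\gamma}.$$
This is (c) with $U=0$.

Next write $m=z_1+z_2$, where $z_2$ is a mollification of $m$ in $x$, at a fixed scale, for $|v|\le V$, and $z_2=1$ for $|v|>V$. Both functions are even in $v$. By (\ref{eq:m}) and interpolation between $L^\infty$ and $C^\theta$, we can make $|z_1|_s$ as small as we like. The function $Tz_2$ is odd and $|Tz_2|_s=O(\eps)$. By (\ref{eq:A}), $-Tz_2=BA^{-1}Tz_2$. Hence $h=m_\eps-z_2$ solves (\ref{eq:sch}) with $S=z_1$ and $z=z_1-A^{-1}Tz_2$. As $\eps^{1-\gamma/2}\to0$, (\ref{eq:sch1}) gives
$$\limsup_{\eps\to0}|m_\eps-m|_s\lesssim|z_1|_s.$$
Thus $m_\eps\to m$ uniformly, and $E_\eps=\lambda\eps^\gamma(m-m_\eps)=o(\eps^\gamma)$ uniformly. This proves (a) and (b).

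\medskip
It remains to prove Proposition \ref{prop:sch}. Fix $\zeta>0$ so small that
\begin{equation}\label{eq:zeta}
\zeta\le\theta-s,\qquad\zeta<\gamma/2,\qquad\nu_2\av{(1+|v|/\nu_1)^\zeta-1}\le\nu_1/2 .
\end{equation}
Given a dyadic frequency $k$ and a point $x_0$, we set
$$r_k=\max(1/k,\eps),\qquad\eps_k=\frac\eps{r_k}=\min(\eps k,1),\qquad\|u\|_*=\sup_x\frac{|u(x)|}{(1+|x-x_0|/r_k)^\zeta}.$$
We denote by $B_0,A_0,K_0^\circ,n_0,e_0$ the objects frozen at $x_0$. Constants below are independent of $\eps$, $k$, $\ell$, $\lambda$ and $x_0$. We need a product estimate, proved in the appendix, and an estimate for the frozen equation, proved at the end of this section.

\begin{lemma}\label{lem:prod}
For $\phi\in C^\theta(\RR^N)$ and $u\in L^\infty(\RR^N)$, we have $|\phi u|_{\pm s}\lesssim\|\phi\|_{C^\theta}|u|_{\pm s}$ and
$$\big\|\Delta_k\big((\phi-\phi(x_0))u\big)\big\|_*\lesssim r_k^\zeta\,k^{\mp s}\,\|\phi\|_{C^\theta}|u|_{\pm s}.$$
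\end{lemma}

\begin{lemma}\label{lem:frozen}
Let $k\ge2$ and $0<\ell\le\ell_1$. Let $h,y,S$ be bounded real functions of $(x,v)$, with spectrum in $x$ contained in $k/2\le|\xi|\le2k$, such that
$$(\ell+T)h=B_0(h-y)+\ell S.$$
Put $\varrho=\av{h-y}$ and $Y=\sup_v(\|y(\cdot,v)\|_*+\|S(\cdot,v)\|_*)$. Then
$$(\ell+\eps_k^\gamma)\|\varrho\|_\infty\lesssim\big(\|\varrho\|_\infty-|\varrho(x_0)|\big)+(\ell+\eps_k^\gamma)Y+\Phi,$$
where $\Phi=\int_{\eps k|v|\le1}\eps k|v|\,\|y^{\odd}(\cdot,v)\|_*\,d\mu$ if $\eps k\le1$, and $\Phi=0$ otherwise.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:sch}]
Let $H=|h|_s+\mathcal N$ and $\rho=\av{h-z}$.

\smallskip\noindent{\bf Step 1: The deviation from equilibrium.}
The equation gives $|Th|_s\lesssim H$. Together with Bernstein's inequality, this yields
\begin{equation}\label{eq:Th}
\|\Delta_kTh(\cdot,v)\|_\infty\lesssim\min(1,\eps k|v|)\,k^{-s}H\le(\eps|v|)^{2s}k^sH .
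\end{equation}
By (\ref{eq:A}),
\begin{equation}\label{eq:dec}
h-z=\rho e+g+\ell\tilde g,\qquad g=-A^{-1}Th,\qquad\tilde g=A^{-1}(S-h).
\end{equation}
Since $\av{|v|^{2s}}<\infty$, Lemmas \ref{lem:A} and \ref{lem:prod} give
\begin{equation}\label{eq:g}
|\rho|_s+|g|_s+|\tilde g|_s\lesssim H,\qquad|g(\cdot,v)|_{-s}\lesssim\eps^{2s}(1+|v|)^{2s}H .
\end{equation}
The function $e$ is even, so (\ref{eq:sch2}) will follow from (\ref{eq:sch1}).

For $\eps k\le1$, set $\Lambda_k(v)=\eps^{\gamma/2}+\ell+(\eps k)^{2s}(1+|v|)^{2s}$. By (\ref{eq:mom}) and the Cauchy--Schwarz inequality, $\int_{\eps k|v|\le1}\eps k|v|\,d\mu\lesssim(\eps k)^{\gamma/2}$. Using (\ref{eq:mom}) again with $p=1+2s$, we get
\begin{equation}\label{eq:Lam}
\int_{\eps k|v|\le1}\eps k|v|\,\Lambda_k\,d\mu\lesssim(\eps k)^\gamma+\ell(\eps k)^{\gamma/2}.
\end{equation}
This is where the condition $s>\frac{\gamma-1}2$ enters.

\smallskip\noindent{\bf Step 2: Low frequencies.}
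Let $\eps k\le1$. Averaging (\ref{eq:sch}) gives $\ell\rho=\ell\av{S-z}-\av{Th}$. By (\ref{eq:Th}), the region $\eps k|v|>1$ contributes $O((\eps k)^\gamma k^{-s}H)$ to $\Delta_k\av{Th}$. In the complementary region only $h^{\odd}$ contributes, and (\ref{eq:dec}) and (\ref{eq:g}) give $\|\Delta_kh^{\odd}(\cdot,v)\|_\infty\lesssim k^{-s}\Lambda_k(v)H$. From Bernstein's inequality, (\ref{eq:Lam}) and $\ell\ge\lambda\eps^\gamma$, we obtain
\begin{equation}\label{eq:low}
k^s\|\Delta_k\rho\|_\infty\lesssim\mathcal N+\big(k^\gamma/\lambda+(\eps k)^{\gamma/2}\big)H .
\end{equation}

\smallskip\noindent{\bf Step 3: High frequencies.}
Let $k\ge2$ and $x_0\in\RR^N$. Since $Be=0$ and $B_0e_0=0$,
$$(B-B_0)(\rho e)=-B_0\big(\rho(e-e_0)\big).$$
The function $Q=(B-B_0)(g+\ell\tilde g)$ has $\av Q=0$, so $Q=-B_0A_0^{-1}Q$. Applying $\Delta_k$ to (\ref{eq:sch}), we thus find
\begin{gather*}
(\ell+T)\Delta_kh=B_0(\Delta_kh-y)+\ell\Delta_kS,\\
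y=\Delta_kz+\Delta_k\big(\rho(e-e_0)\big)+A_0^{-1}\Delta_kQ .
\end{gather*}
The last two terms of $y$ have zero average in $v$. Therefore $\av{\Delta_kh-y}=\Delta_k\rho$, whatever the choice of $x_0$.

Lemma \ref{lem:prod} with the upper sign and (\ref{eq:g}) give
$$\|y(\cdot,v)\|_*+\|\Delta_kS(\cdot,v)\|_*\lesssim k^{-s}(\mathcal N+r_k^\zeta H).$$
The second term of $y$ is even in $v$. In the third, we apply Lemma \ref{lem:prod} with the lower sign to $g$, and with the upper sign to $\ell\tilde g$. Since $\av{|v|^{2s}}<\infty$, this gives
$$\|y^{\odd}(\cdot,v)\|_*\lesssim k^{-s}(\mathcal N+r_k^\zeta H)\Lambda_k(v)\qquad\mbox{if }\eps k\le1 .$$
Now apply Lemma \ref{lem:frozen} and (\ref{eq:Lam}), with $x_0$ running through a maximizing sequence for $|\Delta_k\rho|$. After division by $\ell+\eps_k^\gamma$, we obtain
\begin{equation}\label{eq:high}
k^s\|\Delta_k\rho\|_\infty\lesssim\mathcal N+r_k^\zeta H .
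\end{equation}

\smallskip\noindent{\bf Step 4: From $\rho$ to $h$.}
We build a supersolution for $\ell+T+A$. For $|v|\le V$, let $\psi$ be a mollification of $e$ in $x$, at a fixed scale, with $|\psi-e|\le d:=\nu_1/(12\nu_2)$. For $|v|>V$, let $\psi=1+2\nu_2/\nu_1$. Choose $V$ so large that $\av{|\psi-e|}\le2d$; then $\av\psi\le2$.

For $|v|>V$ we have $T\psi=0$ and $A\psi\ge\nu_1\psi-2\nu_2=\nu_1$. For $|v|\le V$ we have $T\psi=O(\eps)$ and $A\psi\ge Ae-3\nu_2d=\frac34\nu_1$. So $(\ell+T+A)\psi\ge\nu_1/2$ for small $\eps$. Since $\psi$ lies between two positive constants, it follows that
$$(\ell+n+T)^{-1}K^\circ\psi\le\psi-\frac{\nu_1}{2(\ell_1+\nu_2)}\le(1-c)\psi .$$
The positive operator $(\ell+n+T)^{-1}K^\circ$ is thus a strict contraction for the norm $\|u/\psi\|_\infty$. Hence $\|u\|_\infty\lesssim\|(\ell+T+A)u\|_\infty$ for bounded $u$.

Equation (\ref{eq:sch}) reads $(\ell+T+A)h=\nu_1\rho+Az+\ell S$. Apply the last bound to $h$, and then to $h(\cdot+a,\cdot)-h$ for $|a|\le1$. The variation of the coefficients produces an error $O(|a|^\theta\|h\|_\infty)$, and we obtain
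$$|h|_s\lesssim|\rho|_s+\mathcal N.$$
Use (\ref{eq:low}) for $k\le k_0$ and (\ref{eq:high}) for $k>k_0$. If $\eps k_0\le1$, this gives
$$|h|_s\lesssim\mathcal N+\big(k_0^{-\zeta}+k_0^\gamma/\lambda+(\eps k_0)^{\gamma/2}\big)(|h|_s+\mathcal N).$$
Choosing first $k_0$ large, then $\lambda$ large, and finally $\eps_0$ small, we get (\ref{eq:sch1}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
Let $R_0=(\ell+n_0+T)^{-1}$, so that
$$R_0u(x,v)=\int_0^\infty e^{-(\ell+n_0(v))t}u(x-\eps tv,v)\,dt .$$
We have $R_0K_0^\circ e_0=(n_0e_0-\nu_1)/(\ell+n_0)\le(1-c)e_0$. Therefore the series $\mathcal R=\sum_{j\ge0}(R_0K_0^\circ)^jR_0$ converges on bounded functions and inverts $\ell+T+A_0$. The function $W=h-y-\nu_1\mathcal R\varrho$ is bounded, has spectrum in $|\xi|\le2k$, and solves
\begin{equation}\label{eq:W}
(\ell+T+A_0)W=\ell(S-y)-Ty .
\end{equation}
We may assume $\varrho(x_0)\ge0$. We bound $\av W(x_0)$ from below and from above.

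\smallskip\noindent{\it Lower bound.}
For $u=u(x)$, the series shows that $\nu_1\av{\mathcal Ru}=p*u$, where $p$ is a positive measure. Averaging the equation for $\mathcal R1$ shows that $p$ has mass $\nu_1/(\ell+\nu_1)$. By the first term of the series and (\ref{eq:G}), $p$ dominates the density
\begin{align*}
\nu_1\int_0^1e^{-(\ell_1+\nu_2)t}(\eps t)^{-N}G\Big(\frac x{\eps t}\Big)dt
&\gtrsim\frac{\eps^\gamma}{|x|^{N+\gamma}}\min\Big(1,\frac{|x|}\eps\Big)^{1+\gamma}\\
&\ge\frac{\eps^\gamma}{(r_k+|x|)^{N+\gamma}} .
\end{align*}
Fix a Schwartz probability density $\phi$ with spectrum in $|\xi|\le1/4$, and let $\phi_k=r_k^{-N}\phi(\cdot/r_k)$. Then $p\ge c\,\eps_k^\gamma\phi_k\,dx$. Also $\phi_k*\varrho=0$, because $r_k\ge1/k$. With $P=\|\varrho\|_\infty$, we deduce
\begin{align}
\av W(x_0)&=\varrho(x_0)-P+\frac{\ell P}{\ell+\nu_1}+\int\big(P-\varrho(x_0-x)\big)\,p(dx)\nonumber\\
&\ge\varrho(x_0)-P+c(\ell+\eps_k^\gamma)P .\label{eq:lower}
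\end{align}

\smallskip\noindent{\it Upper bound.}
Set
$$w(v)=\|W(\cdot,v)\|_*,\qquad j(v)=(1+\eps_k|v|/\nu_1)^\zeta,\qquad\vartheta(v)=\min\big(\eps_k|v|,(\eps_k|v|)^\zeta\big).$$
Then $j\lesssim1+\vartheta$, and $\av{\vartheta^2}\lesssim\eps_k^\gamma$ by (\ref{eq:mom}). Translation by $a$ has norm at most $(1+|a|/r_k)^\zeta$ for $\|\cdot\|_*$. By Jensen's inequality, $n_0\|R_0u\|_*\le j\|u\|_*$ for each $v$. If $\eps k\le1$, the same bound on translations gives Bernstein's inequality $\|Tu\|_*\lesssim\eps_k|v|\,\|u\|_*$ for $u$ with spectrum in $|\xi|\le2k$.

Let $Z=R_0(\ell(S-y)-Ty)$. Using also $R_0T=1-(\ell+n_0)R_0$, we get
$$\|Z(\cdot,v)\|_*\lesssim(1+\vartheta)Y\quad\mbox{always},\qquad\|Z(\cdot,v)\|_*\lesssim(\ell+\vartheta)Y\quad\mbox{if }\eps k\le1 .$$
By (\ref{eq:W}), $W=R_0K_0^\circ W+Z$, so
\begin{equation}\label{eq:w}
n_0w\le jK_0^\circ w+\nu_2\|Z\|_* .
\end{equation}
By (\ref{eq:zeta}),
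$$\av{jK_0^\circ w}\le\av{(n_0-\nu_1)w}+\nu_2\av{j-1}\av w\le\av{n_0w}-\frac{\nu_1}2\av w.$$
Averaging (\ref{eq:w}) thus gives $\av w\lesssim\av{\|Z\|_*}$. If $\eps k>1$, then $\eps_k=1$, and $|\av W(x_0)|\le\av w\lesssim Y$ is the bound we need.

If $\eps k\le1$, we get $\av w\lesssim(\ell+\eps_k^{\gamma/2})Y$, and then $w\lesssim(\ell+\eps_k^{\gamma/2}+\vartheta)Y$ from (\ref{eq:w}). Averaging (\ref{eq:W}) gives
$$(\ell+\nu_1)\av W=\ell\av{S-y}-\av{T(W+y)} .$$
We evaluate this at $x_0$ and split the last average. Where $\eps_k|v|>1$, we have $\vartheta\ge1$, and (\ref{eq:W}) shows that $|T(W+y)|\lesssim\vartheta Y\le\vartheta^2Y$. Where $\eps_k|v|\le1$, we have $|TW|\lesssim\vartheta w$. The integral of $Ty$ over the latter region equals that of $Ty^{\odd}$, which is $O(\Phi)$. Altogether,
$$|\av W(x_0)|\lesssim\ell Y+\av{\vartheta^2}Y+\av{\vartheta w}+\Phi\lesssim(\ell+\eps_k^\gamma)Y+\Phi .$$
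Comparison with (\ref{eq:lower}) proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:p3}
We take $M$ radial, so that $\mu$ and $\tau$ are radial, and we work in the variables of Section \ref{sec:p1}. By Proposition \ref{prop:conv}, it is enough to construct approximate equilibria along two sequences, one with nonzero drift and one with zero drift.

\paragraph{Step 1: The cross-section.}
We choose bounded real functions $\phi$ and $\psi$ of $(v_1,|v|)$. The function $\phi$ is even in $v$ and supported in $1\le|v|\le2$. The function $\psi$ is odd and supported in $3\le|v|\le4$. For $\xi\in\RR$, define the smooth functions
\begin{gather*}
Z(\xi)=\Big\langle\frac{v_1\phi}{1+i\xi v_1}\Big\rangle=-i\xi\Big\langle\frac{v_1^2\phi}{1+\xi^2v_1^2}\Big\rangle,\qquad
W(\xi)=\Big\langle\frac{v_1\psi}{1+i\xi v_1}\Big\rangle=\Big\langle\frac{v_1\psi}{1+\xi^2v_1^2}\Big\rangle,\\
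P(\xi)=i\Big\langle\frac{v_1\phi^2}{1+i\xi v_1}\Big\rangle=\xi\Big\langle\frac{v_1^2\phi^2}{1+\xi^2v_1^2}\Big\rangle .
\end{gather*}
We require
\begin{equation}\label{eq:cond}
\begin{gathered}
\av\phi=\av{\tau\phi}=Z(1)=0,\qquad P(1)>0,\\
W(1)=W'(1)=W(2)=0,\qquad W(0)>0 .
\end{gathered}
\end{equation}
The first line imposes three real linear conditions on $\phi$. On its annulus, we can thus take for $\phi$ a nonzero even polynomial in $v_1$ of degree at most six. The second line prescribes the scalar products of $\psi$ with
$$\frac{v_1}{1+v_1^2},\qquad\frac{v_1^3}{(1+v_1^2)^2},\qquad\frac{v_1}{1+4v_1^2},\qquad v_1.$$
These four odd functions are linearly independent on every interval, as their poles show. We can thus take for $\psi$ a linear combination of them, restricted to its annulus.

Let $k_j=2^{j!}$, and consider the lacunary series
$$a(x)=\sum_{j\ge1}k_j^{-\theta}\cos(k_jx_1),\qquad d(x)=\sum_{j\ge1}k_j^{-\theta}\sin(k_jx_1),$$
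which belong to $C^\theta$. Define
$$b(x,v,v')=1+a(x)\phi(v)+d(x)\psi(v)\,v_1'\phi(v').$$
After multiplying $\phi$ by a small positive constant, we have $1/2\le b\le3/2$. Since $\av\phi=\av\psi=0$, we get $n=1$ and
$$Bh=(1+a\phi)\av h+d\,\psi\av{v_1\phi h}-h .$$
Hence $m=1+a\phi$, $\kappa=1/\av\tau$ and $\nu_0=1$. The cross-section satisfies all the conditions listed in the theorem.

\paragraph{Step 2: The approximate equilibria.}
Let $a_l$ and $d_l$ be the partial sums over $j\le l$. We consider the two sequences
$$\eps_l=k_l^{-1},\qquad\eps_l'=k_l^{-\sqrt l}.$$
Since $k_{l+1}=k_l^{l+1}$, both satisfy $\|a-a_l\|_\infty+\|d-d_l\|_\infty=o(\eps^\gamma)$. For either of them, set
\begin{gather*}
p=\av{v_1\phi^2(1+T)^{-1}a_l}=\sum_{j\le l}k_j^{-\theta}P(\eps k_j)\sin(k_jx_1),\\
m_\eps=1+\phi\,(1+T)^{-1}a_l+\psi\,(1+T)^{-1}(d_lp).
\end{gather*}
With $D=-i\pa_{x_1}$, the flux of $m_\eps$ in the first direction is
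$$\mathcal J=\av{v_1m_\eps}=Z(\eps D)a_l+W(\eps D)(d_lp).$$
Its other components vanish by symmetry. So $J_{\eps,\delta}=(\eps^{1-\gamma}\mathcal J,0,\dots,0)$ as soon as $4\eps\le\delta$.

The supports of $\phi$ and $\psi$ are disjoint, so $\av{v_1\phi m_\eps}=p$. Averaging the identity $(1+T)m_\eps=1+\phi a_l+\psi d_lp$ gives $1-\av{m_\eps}=\eps\pa_{x_1}\mathcal J$. Therefore
\begin{equation}\label{eq:Ex}
E_\eps=m\,\eps\pa_{x_1}\mathcal J+\phi(a_l-a)+\psi(d_l-d)p=m\,\eps\pa_{x_1}\mathcal J+o(\eps^\gamma),
\end{equation}
uniformly in $(x,v)$.

\paragraph{Step 3: Computation of the drift.}
In this step we measure a trigonometric polynomial by the sum of the moduli of its coefficients. Take first $\eps=\eps_l$, and let $\bar k=k_{l-1}=\eps^{-1/l}$. Then
\begin{gather*}
a_l=a^\flat+\eps^\theta\cos(x_1/\eps),\qquad d_l=d^\flat+\eps^\theta\sin(x_1/\eps),\\
p=p^\flat+\eps^\theta P(1)\sin(x_1/\eps).
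\end{gather*}
The terms marked $\flat$ have frequencies at most $\bar k$, with $a^\flat,d^\flat=O(1)$ and $p^\flat=O(\eps\bar k)$. In particular $\|m_\eps-m\|_\infty\lesssim\eps\bar k+\eps^\theta\to0$. By (\ref{eq:cond}), the contributions to $\mathcal J$ are as follows.
\begin{itemize}
\item The top mode of $a_l$ contributes nothing, since $Z(\pm1)=0$.
\item The terms $a^\flat$ and $d^\flat p^\flat$ contribute $O(\eps\bar k)$, at frequencies at most $2\bar k$.
\item The two cross terms in $d_lp$ have frequencies within $\bar k$ of $\pm1/\eps$. They contribute $O((\eps\bar k)^2)$, since $W(\pm1)=W'(\pm1)=0$.
\item The term $\eps^{2\theta}P(1)\sin^2(x_1/\eps)$ contributes the constant $\frac12\eps^{2\theta}P(1)W(0)$, since $W(\pm2)=0$.
\end{itemize}
Now $2\theta=\gamma-1$, $\gamma<2$ and $\bar k=\eps^{-o(1)}$. Hence, uniformly in $x$,
$$\eps\pa_{x_1}\mathcal J=O((\eps\bar k)^2)=o(\eps^\gamma),\qquad\eps^{1-\gamma}\mathcal J\to\tfrac12P(1)W(0)>0 .$$
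By (\ref{eq:Ex}), $m_\eps$ is an approximate equilibrium with drift $U=(\frac12P(1)W(0),0,\dots,0)$.

For $\eps=\eps_l'$, take $\bar k=k_l=\eps^{-1/\sqrt l}$. All the modes are then of type $\flat$, and the same estimates give an approximate equilibrium with drift $0$. Proposition \ref{prop:conv} yields the two limits, with $U_0=\kappa U$. If $\rho_0\ne0$, then $\rho(t)\ne0$ by the Fourier transform. A nonzero integrable function is not periodic, so the two limits differ. \qed

\appendix
\section{Auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:A}]
The operator $\Pi=K^\circ n^{-1}$ has a bounded nonnegative kernel, whose integral in $v$ is $1-\nu_1/n(x,v')$. Its norm on $L^1(\mu)$ is thus at most $q=1-\nu_1/(2\nu_2)$. Hence $A^{-1}=n^{-1}\sum_{j\ge0}\Pi^j$, and the kernel of $\Pi^j$ is $O(q^j)$ for $j\ge1$. Under (C1), a telescoping sum shows that the kernel of $\Pi_x^j-\Pi_y^j$ is $O(jq^j|x-y|^\theta)$. This proves the assertions on $A^{-1}$, and gives $\nu_1/\nu_2\le e\lesssim1$. The remaining identities follow from $B=\nu_1\av\cdot-A$ and $\av{Ah}=\nu_1\av h$.
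\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sg}]
Let $R=(\lambda\tau+n+T)^{-1}$, defined by integration along characteristics. For $0\le S\in L^1(dx\,d\mu)$,
$$\iint KRS=\iint S-\lambda\iint\tau RS\le\iint S-\iint\frac{\lambda\tau}{\lambda\tau+\nu_2}S .$$
If $S=KS'$ with $S'\ge0$, then $S\ge(\nu_1/\nu_2)\av S$. Hence $(KR)^2$ has norm less than one on $L^1(dx\,d\mu)$. It follows that $h=R\sum_j(KR)^j(\tau h_0)$ is the unique solution of $(\lambda-\mathcal G_\eps)h=h_0$ in the domain. The partial sums are the iterates of the statement. The resolvent is positive and $\lambda\iint\tau h=\iint\tau h_0$, so the Hille--Yosida theorem applies.

Next we show that $h(t)=e^{t\mathcal G_0}h_0$ tends to $h_\infty=e\av{\tau h_0}/\av{\tau e}$ in $\mathcal X$. By density we may assume $|h_0|\le Ce\,1_{|x|\le C}$. Then $h_0$ is in the domain of $\mathcal G_0$, and this bound persists in time. Let $q=h/e$. The computation leading to (\ref{eq:ent}), with $T=0$ and weight $e$, gives
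$$\frac d{dt}\iint\tau eq^2\le-c\|q-\av q\|^2.$$
So $\|q-\av q\|\to0$ along a sequence $t_j\to\infty$. Since $q$ is bounded and has bounded support in $x$, $h-\av qe\to0$ in $\mathcal X$ along this sequence. As $\av{\tau h}$ is independent of time, $h(t_j)\to h_\infty$. The distance from $h(t)$ to the stationary state $h_\infty$ is nonincreasing, and the first limit in (\ref{eq:layer}) follows.

Bounded, compactly supported functions with bounded gradient in $x$ form a core for $\mathcal G_0$, and $\mathcal G_\eps h\to\mathcal G_0h$ on this core. By the Trotter--Kato theorem, $e^{t\mathcal G_\eps}g_0\to e^{t\mathcal G_0}g_0$ uniformly on each interval $[0,t_0]$. For $t\ge t_0$, by contraction, both functions have norm at most $\|e^{t_0\mathcal G_0}g_0\|_{\mathcal X}+o(1)$. Letting $t_0\to\infty$ gives the second limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Assume $\|\phi\|_{C^\theta}=1$. The convolution formula for $\Delta_k$ gives
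$$\|[\Delta_k,\phi]u\|_\infty\lesssim k^{-\theta}\|u\|_\infty\lesssim k^{-s-\zeta}|u|_s.$$
For the lower sign, decompose $u=\sum_j\Delta_ju$ over dyadic $j$. By the first inequality above, the terms $j\le8k$ contribute $O(k^{s-\theta}|u|_{-s})$ to the commutator. For $j\ge16k$, the spectral supports give
$$[\Delta_k,\phi]\Delta_ju=\Delta_k\Big(\sum_{i\ge j/4}\Delta_i\phi\ \Delta_ju\Big)=O(j^{s-\theta}|u|_{-s}),$$
which is summable because $s<\theta$. In both cases, therefore,
$$\|[\Delta_k,\phi]u\|_\infty\lesssim k^{\mp s-\zeta}|u|_{\pm s}.$$
This proves the first assertion. The second follows from
$$\Delta_k\big((\phi-\phi(x_0))u\big)=(\phi-\phi(x_0))\Delta_ku+[\Delta_k,\phi]u,$$
since $|\phi(x)-\phi(x_0)|\lesssim|x-x_0|^\zeta$ and $1/k\le r_k$.
\end{proof}

\end{document}
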